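# The Chvátal–Erdős and Yamashita conditions force 2-factors with a prescribed number of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba proved that an $m$-connected graph of order $n\ge 5k-2$ with $\sigma_2^{\lceil m/k\rceil+1}\ge n$ has a 2-factor with exactly $k$ cycles. We remove the division by $k$: for large $n$, the optimal condition $\sigma_2^{m+1}\ge n$ suffices for every $k\le n/(\log n)^{100}$. This proves the conjecture of Chen, Gould, Kawarabayashi, Ota, Saito and Schiermeyer on the Chvátal–Erdős condition. We also show that under the weaker hypothesis no order bound linear in $k$ suffices.

## 1. Introduction

Graphs are finite and simple, and $\log=\log_2$. We write $\alpha,\kappa,\delta$ for independence number, connectivity and minimum degree. For a graph of order $n$, the condition $\sigma_2^{r}\ge n$ means that every independent set of $r$ vertices contains two vertices with degree sum at least $n$.

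### Previous results

Chvátal and Erdős [6] proved that a graph of order at least 3 with $\alpha\le\kappa$ is Hamiltonian. Yamashita [13] extended this to $m$-connected graphs with $\sigma_2^{m+1}\ge n$.

Chen, Gould, Kawarabayashi, Ota, Saito and Schiermeyer [4] conjectured that, for each $k$, every sufficiently large graph with $\alpha\le\kappa$ has a 2-factor with exactly $k$ cycles. The best sufficient conditions known to us for such a 2-factor are the following.

- Ore's condition and $n\ge4k-1$ (Brandt et al. [2]; see [5] for this order bound).
- $k=2$, $n\ge6$ and $\kappa\ge\max\{\alpha,4\}$ (Kaneko and Yoshimoto [9]).
- $\alpha\le\kappa$, with $n$ large in terms of both $k$ and the Ramsey number $r(\alpha+4,\alpha+1)$ (Chen et al. [4]).
- $m$-connectivity, $\sigma_2^{\lceil m/k\rceil+1}\ge n$ and $n\ge5k-2$ (Chiba [5]). This covers $\alpha\le\lceil\kappa/k\rceil$.
- Hamiltonicity, $k\le n^{1-\eta}$ and $\delta\ge n^{1-\varepsilon}$, where $\varepsilon=\varepsilon(\eta)>0$ is sufficiently small and $n$ is large (Espuny Díaz, Girão, Granet and Kronenberg [8]).

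### New results

**Theorem 1.** There is an absolute constant $n_0$ with the following property. Let $m\ge1$, and let $G$ be an $m$-connected graph of order $n\ge n_0$ with $\sigma_2^{m+1}(G)\ge n$. Then $G$ has a 2-factor with exactly $k$ cycles for every integer $k$ with $1\le k\le n/(\log n)^{100}$.

The hypothesis holds with $m=\kappa$ whenever $\alpha\le\kappa$, so Theorem 1 proves the conjecture of [4]. The graph $K_{m,m+1}$ has no 2-factor. Hence the hypothesis cannot be weakened to $\sigma_2^{m+2}\ge n$ or to $\sigma_2^{m+1}\ge n-1$.

Theorem 1 requires order $O(k\log^{100}k)$, where Chiba's theorem requires $5k-2$. We have not optimised the exponent, but a superlinear bound is unavoidable.

**Theorem 2.** For every large $k$ there is a graph of order $\Omega(k\log k/\log\log k)$ with $\alpha\le\kappa$ that does not contain $k$ disjoint cycles.

One ingredient is an explicit form of the Hamiltonian case of [8].

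**Theorem 3.** There is $c>0$ such that every Hamiltonian graph of order $n$ and minimum degree $\delta$ has a 2-factor with exactly $k$ cycles whenever $1\le k\le c\,\delta^6/n^5$.

Theorem 3 handles large connectivity. For the remaining cases we find many small subgraphs, each able to raise the number of cycles by exactly one. We choose some of them at random and build a 2-factor that destroys few of those chosen.

### Notation and tools

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Let $N[X]=X\cup N(X)$, and let $\alpha(X)$ be the independence number of the subgraph induced by $X$. Cycles are oriented, and $z^+,z^-$ are the successor and predecessor of $z$. All implicit constants are absolute.

Besides the theorems of Menger, König and Turán and the Chernoff bounds, we use the following.

- **Kouider [10].** If $Q$ is $\ell$-connected with $\ell\ge2$, then $Q$ has a cycle $C$ that is spanning or satisfies $\alpha(Q-C)\le\alpha(Q)-\ell$. Moreover, $V(Q)$ can be covered by $\lceil\alpha(Q)/\ell\rceil$ cycles.
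- **Pósa [11].** The vertex set of any graph $Q$ can be partitioned into at most $\alpha(Q)$ cycles, edges and vertices. So if $|Q|>2\alpha(Q)$, there is a cycle of length at least $|Q|/\alpha(Q)$.
- **Erdős–Gallai [7].** Average degree at least $d\ge2$ forces a cycle of length at least $d$.
- **Bollobás–Thomason [1].** Every $22K$-connected graph is $K$-linked.
- **Thomassen [12].** Let $C$ be a Hamilton cycle and $X\neq\emptyset$ a set independent in $C$. If every $C$-neighbour of $X$ is joined to $X$ by an edge outside $C$, then there is a Hamilton cycle $C'\ne C$ with $C'-X=C-X$.
- **Capoyleas–Pach [3].** Among more than $2km$ segments joining $m$ points in convex position, some $k$ cross pairwise.

## 2. Proof of Theorem 3

The strategy of creating 4-cycles with Thomassen's theorem and then switching along them is from [8]. We use a different counting argument.

**Lemma 4.** Let $k\ge2$, and let $M$ be a matching of size $m$ in a Hamilton cycle $C$ of $G$. Suppose more than $4km$ pairs of edges of $M$ are opposite sides of a 4-cycle. Then $G$ has a 2-factor with exactly $k$ cycles.

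*Proof.* List $M$ along $C$ as $x_1y_1,\dots,x_my_m$, with $y_i=x_i^+$. Call a pair $i<j$ *parallel* if $x_iy_j,y_ix_j\in E(G)$, and *twisted* if $x_ix_j,y_iy_j\in E(G)$. To *switch* the pair, replace $x_iy_i,x_jy_j$ by these two edges.

If more than $2km$ pairs are parallel, then $k+1$ of them have the same sum $i+j$ and so are nested. Switch all of these except the innermost and the outermost. This gives $k$ cycles.

Otherwise more than $2km$ pairs are twisted. By Capoyleas–Pach there are twisted pairs $(i_h,j_h)$ with $i_1<\dots<i_k<j_1<\dots<j_k$. Switching all of them cuts $C$ into $2k$ arcs and joins each arc to the opposite one at both ends. This gives $k$ cycles. ∎

**Lemma 5.** Let $n$ be large and $\delta\ge\sqrt n$. Let $M$ be a matching in a Hamilton cycle $C$, with $|M|\le\delta/16$. Then some $a\notin V(M)$ has at least $\delta/2$ neighbours $b\notin V(M)$ such that $M+ab$ lies in a Hamilton cycle.

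*Proof.* Suppose not. Call an edge $e$ *bad* if no Hamilton cycle contains $M+e$. Let $B$ consist of $V(M)$ and its $C$-neighbours, so $|B|\le\delta/4$. Every $a\notin V(M)$ sends at least $\delta/4$ bad edges to vertices outside $B$. At least $\delta/20$ of these vertices have pairwise distance at least 3 on $C$.

Mark each vertex independently with probability $1/2$. Let $X$ be the set of marked vertices outside $B$ whose two $C$-neighbours are unmarked. Since $n(7/8)^{\delta/20}<1$, in some outcome every $a\notin V(M)$ sends a bad edge to $X$.

Apply Thomassen's theorem to the union of $C$ and the bad edges. It gives a Hamilton cycle containing $M$ and a bad edge, a contradiction. ∎

*Proof of Theorem 3.* Assume $k\ge2$. Taking $c$ small ensures that $n$ is large and $\delta\ge\sqrt n$. Put $m=\lfloor\delta/16\rfloor$ and $g=m\delta/(16n)$.

We build a matching $a_1b_1,\dots,a_mb_m$ contained in a Hamilton cycle. At step $j$, Lemma 5 supplies $a_j$ and a set $B_j\subseteq N(a_j)$ of at least $\delta/2$ choices for $b_j$.

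At step $j$, the *weight* of an ordered pair $(a,b)$ of adjacent vertices is the number of $i<j$ with $ab_i,ba_i\in E(G)$. The pair is *light* if its weight is below $9k$. A vertex $b$ is *poor* if fewer than $g$ pairs $(a,b)$ are light. There are three types of step.

1. Some $(a_j,b)$ with $b\in B_j$ is not light. Choose $b_j=b$.

2. All these pairs are light, and at least half of $B_j$ is poor. Choose $b_j$ arbitrarily. The $a_j$ are distinct and weights never decrease, so a fixed vertex is a poor member of $B_j$ in fewer than $g$ such steps. Hence there are at most $4gn/\delta=m/4$ steps of this type.

3. Otherwise, at least $g|B_j|/2$ light pairs have second entry in $B_j$. By Cauchy–Schwarz, at least $g^2|B_j|^2/(4n)$ triples $(a,b,b')$ have $b,b'\in B_j$ with $(a,b)$ and $(a,b')$ both light. So some choice $b_j=b'$ increases the weights of at least $g^2\delta/(8n)$ light pairs. Make this choice. For small $c$, the number of such steps is at most
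$$\frac{72kn^3}{g^2\delta}=O(kn^5/\delta^5)\le m/4.$$

Thus at least $m/2$ steps have type 1. They produce at least $9km/2$ pairs of opposite sides of 4-cycles, and Lemma 4 applies. ∎

## 3. Extending systems of cycles

In Sections 3–5, $G$ satisfies the hypothesis of Theorem 1, $n$ is large, $V=V(G)$ and $\kappa=\kappa(G)$. Then $\sigma_2^{\kappa+1}(G)\ge n$. By Yamashita's theorem $G$ is Hamiltonian, so $\kappa\ge2$.

Let $W=\{v:d_G(v)\ge n/2\}$. Obtain $\Gamma$ from $G$ by making $W$ a clique. Obtain $G^*$ from $G$ by joining every pair whose degree sum in $G$ is at least $n$. Then $G\subseteq\Gamma\subseteq G^*$, and
$$\alpha(G^*)\le\kappa,\qquad \alpha(G-W)\le\kappa,\qquad \alpha(\Gamma)\le\kappa+1. \tag{1}$$
Unless another graph is specified, **paths, connectedness, $N(X)$ and $\alpha(X)$ now refer to $\Gamma$.**

A *system* is a 2-regular subgraph $F$ of $G^*$. We write $c(F)$ for its number of cycles and $R=V\setminus V(F)$. An *extension* of $F$ is a system $F'$ with $V(F')\supsetneq V(F)$ and $c(F')\le c(F)$. It is *elementary* if it deletes at most two edges of $F$ and adds at most one edge outside $\Gamma$.

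An *ear* is a path with distinct ends on $F$ and nonempty interior contained in $R$. We use the standard move of [6].

**(E)** Suppose an ear joins $u$ and $v$. If $u,v$ are consecutive on $F$, replace $uv$ by the ear. Otherwise, if $u^+v^+\in E(G^*)$, replace $uu^+,vv^+$ by the ear and $u^+v^+$. Either operation gives an elementary extension.

**Lemma 6.** Let $F$ be a system with $|V(F)|\ge\kappa$ and $R\neq\emptyset$.

(a) $F$ has an elementary extension.

(b) Let $D$ be a cycle in a component $H$ of $\Gamma[R]$. If $|D|\ge\kappa+1$ or $|D|\ge|N(H)|-\kappa+3$, then some elementary extension covers at least half of $V(D)$.

*Proof.* (a) Take a fan of $\kappa$ paths from some $x\in R$ to $V(F)$, with set of ends $U$. By (1), $U^+\cup\{x\}$ spans an edge of $G^*$. If it is $u^+v^+$, use (E). If it is $xu^+$, replace $uu^+$ by the fan path from $u$ to $x$ followed by $xu^+$.

(b) A *route* from $u\in N(H)\cup V(D)$ is a path in $\Gamma[H\cup\{u\}]$ that starts at $u$ and meets $D$ exactly in its last vertex. Call two vertices *linked* if they have disjoint routes. Disjoint routes can be joined along the longer arc of $D$. So it suffices to find either

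- (i) linked $u,v\in N(H)$ with $v=u^+$ or $u^+v^+\in E(G^*)$, or
- (ii) linked $u\in N(H)$ and $x\in V(D)$ with $xu^+\in E(G^*)$.

If $|D|\ge\kappa+1$, take $\kappa$ disjoint paths from $V(F)$ to $D$. Let $U$ be the set of their ends on $F$, and let $x\in V(D)$ lie on none of them. An edge of $G^*$ in $U^+\cup\{x\}$ gives (i) or (ii).

Now suppose $|D|\ge|N(H)|-\kappa+3$. For $x\in V(D)$, let $U_x$ be the set of $u\in N(H)$ all of whose routes end at $x$. These sets are pairwise disjoint. A vertex of $N(H)\setminus U_x$ is linked to $x$. It is also linked to every vertex of $U_x$, since a route from $U_x$ cannot meet a route ending outside $x$.

Fix a $\kappa$-fan from some $x_0\in V(D)$ to $V(F)$. For $x\ne x_0$, at most one of its ends lies in $U_x$. Hence at most $|N(H)|-\kappa$ vertices $x\ne x_0$ have $|U_x|\ge2$. We can therefore choose distinct $x,x'\in V(D)$ with $|U_x|,|U_{x'}|\le1$ and $d_G(x)\le d_G(x')$.

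Take a $\kappa$-fan from $x$ to $V(F)$, with set of ends $U$. Any two ends are linked. Indeed, otherwise Menger's theorem gives one vertex meeting all their routes. The fan forces this vertex to be $x$, so both ends lie in $U_x$, which is impossible.

Thus an edge of $G^*$ in $U^+\cup\{x\}$ gives (i) or (ii), unless it is $xu^+$ with $U_x=\{u\}$. In that case, if $xu^+\in E(G)$, then $u^+\in N(H)\setminus U_x$, and (i) holds for $u,u^+$. If $xu^+\notin E(G)$, then
$$d_G(x')+d_G(u^+)\ge d_G(x)+d_G(u^+)\ge n,$$
and (ii) holds for $u,x'$. ∎

Suppose now that some edges of $G$ are declared *protected*, and that all their ends lie in a set $S$. An extension is *free* if it deletes no protected edge and adds only edges of $\Gamma$. A system is *locked* if it has no free extension. For $X\subseteq R$, put
$$\nu(X)=|(N(X)\cap V(F))\setminus S|.$$

**Lemma 7.** Let $F$ be locked.

(a) Every connected $X\subseteq R$ satisfies $\nu(X)+\alpha(X)\le\kappa+1$.

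(b) Let $s\ge1$. Let $X_1,\dots,X_q\subseteq R$ be disjoint connected sets with no edges between them. If $\nu(X_i)\ge\kappa+1-s$ for all $i$, then $q\le100s$.

*Proof.* Call $z$ the *tail* and $z^+$ the *head* of the edge $zz^+$ of $F$. Let $A(X)$ be the set of heads of unprotected edges with tail in $N(X)$. Then $|A(X)|\ge\nu(X)$. By (E), $A(X)$ is independent and has no neighbour in $X$. Now (a) follows from (1).

For (b), say that an unprotected edge of $F$ has *type* $(i,j)$ if its tail is in $N(X_i)$ and its head is in $N(X_j)$. An edge may have several types, but none has type $(i,i)$. At most one edge has type $(i,j)$. Otherwise we could delete two such edges, join their tails through $X_i$ and join their heads through $X_j$. Denote the edge of type $(i,j)$, if it exists, by $e_{ij}$.

Suppose row $i$ of the partial array $(e_{ij})$ contains $d_i$ distinct edges. Remove their heads from $A(X_i)$ and add one vertex from each $X_j$. The resulting set is independent, so (1) gives $d_i\ge q-s$. Hence at least $q-2s$ cells of this row contain an edge occurring only once in the row. Reversing the orientation gives the same statement for columns.

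Call a cell *regular* if it contains an edge that is unique in its row and in its column. At most $4sq$ cells are not regular. Suppose $q>100s$. A random $3\times7$ subarray contains on average at most $84s/q<1$ irregular cells, so some such subarray is entirely regular.

Order $E(F)$ linearly by traversing the cycles one after another. Two of the seven columns order the three rows in the same way. Two of the three rows order these two columns in the same way. So there are rows $i,i'$ and columns $j,j'$ with
$$e_{ij}<e_{ij'}<e_{i'j'},\qquad e_{ij}<e_{i'j}<e_{i'j'}.$$
The four indices are distinct because diagonal cells are empty. Also $e_{ij'}\ne e_{i'j}$, since otherwise this edge would have type $(i,j)$.

Delete these four edges. Join the tails in each row by an ear through the corresponding set $X_i$ or $X_{i'}$. Join the heads in each column by an ear through $X_j$ or $X_{j'}$. Every new cycle uses tail ears and head ears alternately, so there are at most two new cycles. If the deleted edges lay on at least two cycles, we have a free extension.

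Otherwise, write the deleted edges as $t_1h_1,\dots,t_4h_4$ in increasing order. If the second is $e_{ij'}$, we obtain a single cycle visiting
$$h_1,t_2,t_1,h_4,h_2,t_3,t_4,h_3.$$
If the second is $e_{i'j}$, we obtain a single cycle visiting
$$h_1,t_2,t_4,h_3,h_4,t_1,t_3,h_2.$$
Again we have a free extension, a contradiction. ∎

The next lemma returns from $G^*$ to $G$.

**Lemma 8.** Suppose $\alpha(G)\le0.49n$. Let $F_0$ be a spanning system with at most $b$ edges outside $\Gamma$. Let $P\subseteq E(F_0)\cap E(G)$ with $|P|\le n/1000$. Then $G$ has a 2-factor with at most $c(F_0)$ cycles that contains all but at most $b+2$ edges of $P$.

*Proof.* Call the edges in $E(\Gamma)\setminus E(G)$ *artificial*. Consider the spanning systems that contain $P$, have at most $c(F_0)$ cycles and have at most $b$ edges outside $\Gamma$. Among them choose $F$ with the fewest artificial edges and, subject to that, the fewest cycles.

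Two cycles with artificial edges could be merged inside the clique $W$. So all artificial edges of $F$ lie on one cycle $C$. We claim that there are at most two.

Suppose $u_1a_1,u_2a_2,u_3a_3$ are artificial and occur in this order, with $a_i=u_i^+$ and indices modulo 3. For $i\ne j$, the path
$$Q_{ij}=a_i\overrightarrow C u_j\,u_i\overleftarrow C a_j$$
spans $V(C)$ and has fewer artificial edges than $C$.

Let $A_i$ be the vertex set of $a_i\overrightarrow C u_{i+1}$, and add all vertices outside $C$ to $A_1$. Call a vertex *ordinary* if it is incident with no edge of $P$ and none of the edges $u_ia_i$. For ordinary $z\in A_i$, consider the statements
$$\text{(I) } z^-a_{i+1}\in E(G),\qquad \text{(II) } za_{i+2}\in E(G),\qquad \text{(III) } z^+a_i\in E(G).$$

If (I) and (II) hold, replace $C$ by $Q_{i+2,i+1}$, delete $z^-z$ and add the two stated edges. This closes the path or inserts it into another cycle, contradicting the choice of $F$. In the same way, using $Q_{i,i+2}$ and $zz^+$, statements (II) and (III) cannot both hold.

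Let $J$ be the set of ordinary vertices satisfying (I) and (III). The total number of true statements is then at most $n+|J|$. For fixed $j$, distinct ordinary vertices test distinct vertices for adjacency to $a_j$, so at most $2|P|+6$ vertices are untested. Since $d_G(a_j)\ge n/2$,
$$|J|\ge n/2-3(2|P|+6)>0.49n.$$
Hence $G$ has an edge $zz'$ inside $J$. It is not an edge of $F$: if $z'=z^+\in A_i$, then the edges $za_{i+1}$ and $z^+a_i$ give the preceding contradiction with $Q_{i,i+1}$.

Choose the names so that $z\in A_i$ and $z'\in A_i\cup A_{i+1}$, with $z$ preceding $z'$ on $Q_{i,i+1}$ if both lie on $C$. Put $z''=(z')^-$ if $z'\in A_i$, and $z''=(z')^+$ otherwise. Then $z''a_{i+1}\in E(G)$. If $z'\in V(C)$, then $z''$ immediately precedes $z'$ on $Q_{i,i+1}$.

Replace $C$ by $Q_{i,i+1}$, delete $zz^+$ and $z'z''$, and add $a_iz^+$, $a_{i+1}z''$ and $zz'$. If $z,z'$ lie on the same cycle other than $C$, this turns two cycles into two. In every other case the cycles involved become a single cycle. The number of artificial edges drops, and this contradiction proves the claim.

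So $F$ has at most $b+2$ edges outside $G$. Let $ww^+$ be one. Since $d_G(w)+d_G(w^+)\ge n$, one of the other $n-1$ edges $zz^+$ of $F$ satisfies $wz,w^+z^+\in E(G)$. Replace $ww^+,zz^+$ by $wz,w^+z^+$. This loses at most one edge of $P$ and does not increase the number of cycles. Repeating it at most $b+2$ times proves the lemma. ∎

## 4. Splitters

Put $\lambda=\lceil\log n\rceil$. A *splitter* is a cycle $D$ of $G$ with an edge $e$ such that $G[V(D)]$ has a 2-factor $D'$ that contains $e$ and has exactly two cycles. Its *spine* is the path $D-e$.

If a 2-factor of $G$ contains the spine, then replacing $D-e$ by $D'-e$ raises its number of cycles by exactly one. Disjoint splitters can be used independently.

The next proof combines two known devices: passing to a subgraph of maximal density to obtain expansion, as in work of Komlós–Szemerédi and of Tomon, and the ladder-shaped absorbers used by Kühn–Osthus and by Montgomery.

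**Lemma 9.** There is $L=O(\lambda^3)$ such that every subgraph of $G$ with average degree at least $\lambda^5$ contains a splitter on at most $L$ vertices.

*Proof.* Pass to a bipartite subgraph with at least half the edges. Put $\gamma=1/\lambda$, and choose a subgraph $Q$ of it maximising $\rho=e(Q)/|Q|^{1+\gamma}$. Write $q=|Q|$. Since $n^\gamma\le2$, we have $\rho\ge\lambda^5/8$. Comparing $Q$ with its vertex-deleted subgraphs gives $\delta(Q)\ge\rho$.

Let $A\subseteq V(Q)$ have size $a\le q/2$, and put $a'=|N_Q[A]|$. Every edge of $Q$ lies inside $N_Q[A]$ or avoids $A$. Maximality gives
$$q^{1+\gamma}\le (a')^{1+\gamma}+(q-a)^{1+\gamma},$$
so $a\le a'(a'/q)^\gamma$. Treating $a'\le3q/4$ and $a'>3q/4$ separately, we obtain $a'\ge(1+\gamma/4)a$.

Now let $|Z|\le\lambda^4/200$. A ball of radius one in $Q-Z$ has at least $8\lambda|Z|$ vertices. From then on, the ball grows by a factor of at least $1+\gamma/8$ at each step until it has more than $q/2$ vertices. Hence $Q-Z$ has diameter $O(\lambda^2)$.

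A shortest cycle of $Q$ has even length $O(\lambda)$. Write it as $w_0w_1\cdots w_{2j-1}yy'$, where $j\ge1$. Join the pairs
$$\{y,y'\},\qquad\{w_0,w_j\},\qquad\{w_i,w_{2j-i}\}\quad(1\le i<j)$$
by disjoint paths of length $O(\lambda^2)$ whose interiors are nonempty and avoid the cycle. The degree and diameter bounds let us do this greedily, since only $O(\lambda^3)$ vertices are ever used.

Add to these paths one of the two perfect matchings of the cycle. The matching avoiding $yy'$ gives a single cycle $D$, visiting
$$w_0,y',y,w_{2j-1},w_1,w_2,w_{2j-2},\dots,w_j.$$
The other matching gives exactly two cycles. One passes through $y,y'$, and the other visits $w_0,w_1,w_{2j-1},w_{2j-2},w_2,\dots,w_j$. Take $e$ on any of the joining paths. ∎

**Lemma 10.** Suppose $\kappa\le n/\lambda^{16}$, and let $K$ be an integer with $\lambda\le K\le n/\lambda^4$. Put $\theta=96KL^2\kappa/n$. There are $K$ disjoint splitters, each on at most $L$ vertices, whose combined vertex set $S$ has the following properties.

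(a) Every nonempty $X$ with $N[X]\ne V$ satisfies
$$|N(X)\setminus S|\ge\kappa-\theta\,\alpha(X)-\lambda^5.$$

(b) If moreover $K\le\lambda^{31}$ and $\lambda^{50}\le\kappa\le n/\lambda^{100}$, then every $X$ with $|N[X]|\le\kappa+\lambda^{50}$ satisfies $|N(X)\cap S|\le\lambda^5\alpha(X)$.

*Proof.* Let $V'\subseteq V$ with $|V'|\ge3n/4$. If $|V'\cap W|\ge n/4$, then $G[V']$ has average degree at least $n/16$. Otherwise, by (1) and Turán's theorem, $G[V'\setminus W]$ has average degree at least $n/(2\kappa)-1$. So repeated use of Lemma 9 gives $M\ge n/(4L)$ disjoint splitters.

Select each of them independently with probability $p=2K/M\le8KL/n<1$. With probability $1-o(1)$ at least $K$ are selected. We keep exactly $K$; discarding splitters preserves (a) and (b).

By Chernoff's bound, any fixed set $Y$ meets at most $6p|Y|+4\lambda$ selected splitters, except with probability at most $n^{-4}$. Thus we may assume that
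$$|Y\cap S|\le L(6p|Y|+4\lambda) \tag{2}$$
for all of the $O(n^3)$ sets $Y$ defined below.

(a) For each ordered nonadjacent pair $x,y$, fix $\kappa$ internally disjoint induced $x$–$y$ paths. For $1\le a\le n$, let $Y(x,y,a)$ consist of the first $2a$ internal vertices of each path, or all of them if there are fewer. This set has size at most $2a\kappa$.

Given $X$, choose $x\in X$ and $y\notin N[X]$. An induced path inside $X$ has at most $2\alpha(X)$ vertices. So on each of the $\kappa$ paths, the first vertex outside $X$ belongs to $N(X)\cap Y(x,y,\alpha(X))$. These $\kappa$ vertices are distinct, and (2) gives (a).

(b) Put $\tau=\lambda^{50}$. For each $x$ with $|N(x)|\le\kappa+\tau$, define
$$Y(x)=\bigcup\{N(y): y\in N[x],\ |N(y)\setminus N(x)|\le\tau\}.$$
Then $|Y(x)|\le4\kappa\tau$, so $p|Y(x)|=o(1)$. By (2), $|Y(x)\cap S|\le\lambda^5$.

Suppose $|N[X]|\le\kappa+\tau$. Since all degrees are at least $\kappa$, any $x,y\in X$ satisfy $|N(y)\setminus N(x)|\le\tau$. A maximal independent subset $I$ of $X$ dominates $X$. Hence $N(X)\subseteq\bigcup_{x\in I}Y(x)$, which proves (b). ∎

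## 5. Proof of Theorem 1

Since $G$ is Hamiltonian, assume $k\ge2$. As $\delta(G)\ge\kappa$, Theorem 3 applies if $\kappa\ge n/\lambda^{16}$. It also applies if $k<\lambda^{30}$ and $\kappa\ge n/\lambda^{100}$. So we may assume
$$\kappa<n/\lambda^{16},\qquad\text{and}\qquad \kappa<n/\lambda^{100}\ \text{ if }k<\lambda^{30}. \tag{3}$$

Suppose $G$ has an independent set $I$ with $|I|>0.49n$. By (1) and (3), the set $I'=I\cap W$ has size $q\ge0.48n$. Each of its vertices is adjacent in $G$ to all but at most $0.01n$ vertices outside $I$. On any Hamilton cycle of $G$, the edges $vv^+$ with $v\in I'$ form a matching. At least $\binom q2-0.01nq>4kq$ pairs of them are opposite sides of a 4-cycle, so Lemma 4 applies. Hence we may assume $\alpha(G)\le0.49n$.

Lemma 8 now gives the following principle.

**(A)** Protect at most $n/1000$ edges of $G$, and start with a system in $\Gamma$ containing them. Suppose we reach a spanning system $F$ using free extensions, additions of cycles of $\Gamma[R]$, and $t$ elementary extensions. Then $G$ has a 2-factor with at most $c(F)$ cycles that misses at most $3t+2$ protected edges.

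Indeed, $F$ misses at most $2t$ protected edges and has at most $t$ edges outside $\Gamma$.

### Case 1: $k<\lambda^{30}$ and $\kappa\le n^{1/5}$

By Lemma 10 there are $\lfloor n/\lambda^4\rfloor$ disjoint spines. Whenever we have more than $\kappa+1$ disjoint paths, (1) lets us join two of them end to end in $\Gamma$. Consequently some path contains at least $(\kappa+2)K$ spines, where $K=\lceil\sqrt n\rceil$.

Cut this path into $\kappa+2$ subpaths, each containing at least $K$ spines. The first vertices of two of these subpaths are adjacent. This gives a cycle $F$ of $\Gamma$ containing $K$ spines, and in particular $|V(F)|\ge\kappa$. Protect the edges of these $K$ spines.

While $|R|\ge(\kappa+1)^2$, Pósa's theorem gives a cycle in $R$ of length at least $|R|/(\kappa+1)\ge\kappa+1$. Absorb half of it by Lemma 6(b). This happens $O(\kappa\lambda)$ times. Then finish with Lemma 6(a).

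We have used $O(\kappa\lambda+\kappa^2)=o(K)$ elementary extensions. By (A), $G$ has a Hamilton cycle containing $K-o(K)\ge k-1$ spines. Using $k-1$ of these splitters gives exactly $k$ cycles.

### Case 2: $k<\lambda^{30}$ and $\kappa>n^{1/5}$

Apply Lemma 10 with $K=\lambda^{31}$. By (3), both of its conclusions hold, with $\theta\le1/2$ and $|S|\le\lambda^{35}$. Protect the edges of the spines.

Deleting the interiors of the spines from $G$ leaves a $22K$-connected graph. By Bollobás–Thomason, some cycle $F$ contains all the spines. We extend $F$, making a free extension whenever one exists. The system remains a single cycle throughout.

Suppose $F$ is locked and $R\ne\emptyset$. Let $H$ be a component of $\Gamma[R]$. Some edge of $F$ is unprotected, and by (E) its ends are not both in $N(H)$. Thus $N[H]\neq V$, and so $|V(F)|\ge|N(H)|\ge\kappa$. Lemmas 7(a) and 10(a) give
$$\kappa-\tfrac12\alpha(H)-\lambda^5\le\nu(H)\le\kappa+1-\alpha(H).$$
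It follows that
$$\alpha(H)\le\lambda^6,\qquad \nu(H)\ge\kappa+1-\lambda^6,\qquad |N(H)|-\kappa\le|N(H)\cap S|. \tag{4}$$
By Lemma 7(b), $\Gamma[R]$ has at most $100\lambda^6$ components. Hence $\alpha(R)\le\lambda^{13}$.

If $|R|<\lambda^{26}$, apply Lemma 6(a). Otherwise some component $H$ contains a cycle $D$ with $|D|\ge|R|/\lambda^{13}$. We check that $|D|\ge|N(H)\cap S|+3$.

- If $|R|\ge\lambda^{49}$, then $|D|\ge\lambda^{36}\ge|S|+3$.
- If $|R|<\lambda^{49}$, then $|N[H]|\le|R|+\kappa+|S|\le\kappa+\lambda^{50}$. Lemma 10(b) gives $|N(H)\cap S|\le\lambda^{11}$, whereas $|D|\ge\lambda^{13}$.

By (4) and Lemma 6(b), an elementary extension absorbs at least $|R|/(2\lambda^{13})$ vertices. This happens $O(\lambda^{14})$ times.

We therefore reach a spanning cycle using $O(\lambda^{26})=o(K)$ elementary extensions. By (A), $G$ has a Hamilton cycle containing at least $k-1$ spines, and we finish as in Case 1.

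### Case 3: $k\ge\lambda^{30}$

Apply Lemma 10 with $K=\lceil2k/3\rceil$, and protect all edges of the $K$ splitter cycles. Put
$$s=k/\lambda^2,\qquad \ell=\lambda^6,\qquad r=s\ell.$$
Then $s\ge\lambda^{28}$ and $r\ge|S|+2$. By (3), $\theta\ell+\lambda^5=o(s)$.

Start with the system formed by the splitter cycles. If $\kappa-|S|\ge2$, add the cycle given by Kouider's theorem in the $(\kappa-|S|)$-connected graph $\Gamma-S$. This leaves $\alpha(R)\le|S|+1$. If $\kappa-|S|\le1$, then already $\alpha(R)\le\kappa+1\le|S|+2$. Since $R$ will only shrink, we have $\alpha(R)\le r$ from now on.

**Claim.** If the system is locked and $|R|\ge1500s$, then $\Gamma[R]$ has a cycle of length at least $\mu=|R|/(500s)$.

*Proof.* Suppose not. Call a connected set $X\subseteq R$ *thin* if
$$|X|\le\mu,\qquad \alpha(X)\le\ell,\qquad |N(X)\cap R|\le s/2.$$
A thin set has $R\not\subseteq N[X]$, so Lemma 10(a) gives $\nu(X)\ge\kappa+1-s$. By Lemma 7(b), any family of disjoint, mutually nonadjacent thin sets has at most $100s$ members.

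First suppose $|R|\le s^2$. Let $R_0$ be the set of vertices of $R$ with at most $s/2$ neighbours in $R$. Each is a thin singleton, so $\alpha(R_0)\le100s$. If $|R_0|\ge|R|/2$, Pósa's theorem gives a cycle of length at least $|R|/(200s)$. Otherwise $\Gamma[R]$ has average degree at least $s/4\ge|R|/(4s)$, and Erdős–Gallai gives a cycle at least that long. Both outcomes are contradictions.

Now suppose $|R|>s^2$. Then $|R|/(4r)>2\ell^3$. Starting from $\Gamma[R]$, repeatedly delete a vertex cut of size less than $\ell$ from a component, for as long as possible. Each deletion increases the number of components, which never exceeds $r$. So the set $Z$ of deleted vertices satisfies
$$|Z|\le r\ell=s\ell^2\le|R|/8.$$

The components with fewer than $|R|/(4r)$ vertices contain at most $|R|/4$ vertices in total. All other components $Q$ are $\ell$-connected. By Kouider's theorem, those with $\alpha(Q)>\ell$ are covered by at most $\sum 2\alpha(Q)/\ell\le2s$ cycles. They therefore contain at most $2s\mu=|R|/250$ vertices.

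Call the remaining components *useful*. Together they contain at least $|R|/2$ vertices. Each is $\ell$-connected with independence number at most $\ell$, so it is Hamiltonian and has fewer than $\mu$ vertices. Thus there are at least $250s$ useful components.

Suppose a useful component $Q$ has no matching of size $2\ell^3$ to $Z$. By König's theorem, a set $T$ of fewer than $2\ell^3$ vertices covers all edges between $Q$ and $Z$. Then $Q-T$ is nonempty. Any component of $Q-T$ is thin, since its neighbours in $R$ lie in $T$. Hence this happens for at most $100s$ useful components.

So some $q\ge s$ useful components each have a matching of size $2\ell^3$ to $Z$. Contract each of them to a vertex, and consider the bipartite graph formed by these matchings. It has $2q\ell^3$ edges and at most $q+s\ell^2\le2q\ell^2$ vertices. By Erdős–Gallai, it has a cycle through at least $\ell$ contracted vertices.

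This cycle enters and leaves each of the corresponding components at distinct vertices. Join these two vertices by the longer arc of a Hamilton cycle of the component. We obtain a cycle in $\Gamma[R]$ of length at least
$$\ell\cdot\frac{|R|}{8r}=\frac{|R|}{8s}>\mu,$$
a contradiction. ∎

While $|R|\ge1500s$, make a free extension if one exists, and otherwise add a cycle given by the Claim. Each added cycle multiplies $|R|$ by at most $1-1/(500s)$. So only $O(s\lambda)=o(k)$ cycles are added. Then finish by Lemma 6(a), using fewer than $1500s=o(k)$ elementary extensions.

By (A), $G$ has a 2-factor with $h\le K+o(k)\le k$ cycles in which $K-o(k)\ge k/2$ splitter cycles survive as components. In particular $h\ge k/2$, so at least $k-h$ splitters survive. Using $k-h$ of them gives exactly $k$ cycles. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We use Erdős's random construction of graphs with large girth. Put
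$$a=\lfloor k/3\rfloor,\qquad g=\left\lfloor\frac{\ln k}{4\ln\ln k}\right\rfloor.$$
Take a random graph on $2ag$ vertices with edge probability $g/a$. The expected number of cycles of length at most $g$ is at most $g(2g^2)^g\le g\sqrt k=o(ag)$. The expected number of independent sets of size $a$ is at most
$$(2eg)^a e^{-g(a-1)/2}=o(1).$$
Deleting $ag$ suitable vertices therefore gives a graph $H$ with $ag$ vertices, girth greater than $g$ and $\alpha(H)<a$.

Let $G$ be the join of $H$ and $K_a$. Then $\alpha(G)<a\le\kappa(G)$, and $|G|=\Omega(k\log k/\log\log k)$. In any family of disjoint cycles of $G$, at most $a$ meet $K_a$ and at most $a$ lie in $H$. So the family has at most $2a<k$ members. ∎
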